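\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\SHD}{SHD}
\newcommand{\SK}{\SHD_{\mathrm{sk}}}

\title[PC algorithms without strong faithfulness]{High-dimensional consistency of PC-type algorithms without strong faithfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
High-dimensional consistency theorems for the PC algorithm assume strong faithfulness. When there are many more edges than observations, this condition holds for only a vanishing fraction of parameters. We show that it is not needed to learn almost all of the graph. Consider a Gaussian copula model on an arbitrary DAG with $p$ nodes and bounded in-degree, with random edge weights of bounded density. From $n$ observations, the skeleton can be estimated with $o(p)$ errors if and only if $n/\log p\to\infty$. For bounded degree, the optimal number of errors in the skeleton and the unshielded colliders is $p\sqrt{(\log p)/n}$, up to logarithmic factors. Exact recovery of the Markov equivalence class takes $p^2$ observations, again up to logarithmic factors. The upper bounds are attained by rank-based algorithms. They rest on a small-ball inequality for partial correlations that does not depend on the size of the graph. We also prove that the original Rank PC algorithm is consistent in normalized structural Hamming distance in the standard simulation design.
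\end{abstract}

\keywords{Causal discovery, copula, faithfulness, graphical model, minimax rate, nonparanormal distribution}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a directed acyclic graph (DAG) $G=(V,E)$ with $p\ge2$ nodes. We write $\pa(v)$ for the parents of a node $v$ and $N(v)$ for its neighbors. The \emph{Markov blanket} $B(v)$ consists of the neighbors of $v$ and the other parents of its children. Every node counts as its own ancestor, and $G[W]$ is the subgraph induced by $W\subseteq V$. A path $u-w-v$ with $u$ and $v$ not adjacent is an \emph{unshielded triple}. It is an \emph{unshielded collider} if $u\to w\leftarrow v$. For d-separation, Markov properties and faithfulness, see \cite{SGS}.

Conditional independences determine $G$ only up to Markov equivalence. The equivalence class is represented by the CPDAG $C(G)$, which has the skeleton of $G$ and directs the edges on whose orientation all members of the class agree. A second representative is the \emph{pattern} $P_0(G)$, which directs only the edges of unshielded colliders. One passes from the pattern to the CPDAG by Meek's rules. These turn an undirected edge $x-y$ into $x\to y$ if
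\begin{enumerate}
\item[(R1)] $z\to x$ for some $z$ not adjacent to $y$, or
\item[(R2)] $x\to z\to y$ for some $z$, or
\item[(R3)] $x-z\to y$ and $x-z'\to y$ for two non-adjacent nodes $z,z'$.
\end{enumerate}
A \emph{round} applies the rules to all undirected edges simultaneously. It leaves an edge alone if both directions are called for. Let $P_r(G)$ be the result of $r$ rounds started from $P_0(G)$.

\begin{theorem}[\cite{VP,Meek}]\label{thm:meek}
Two DAGs are Markov equivalent if and only if they have the same pattern. Every arrow of $P_r(G)$ is an arrow of $C(G)$, and $P_r(G)=C(G)$ for all large $r$.
\end{theorem}

The structural Hamming distance $\SHD$ between two partially directed graphs counts the pairs of nodes whose status (no edge, undirected edge, or one of the two arrows) differs. We write $\SK$ for the distance between the skeletons.

A random vector is \emph{nonparanormal} \cite{LLW} if it has the form $(f_v(Z_v))_{v\in V}$, where the $f_v$ are strictly increasing and $Z\sim N(0,\Sigma)$ for a positive definite correlation matrix $\Sigma$. Put $\sigma_{uv|S}=\Cov(Z_u,Z_v\mid Z_S)$, and let $\rho_{uv|S}$ be the corresponding partial correlation. Then $|\sigma_{uv|S}|\le|\rho_{uv|S}|$, and both vanish exactly when coordinates $u$ and $v$ are conditionally independent given those in $S$.

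The PC algorithm \cite{SGS} estimates $C(G)$ by testing which partial correlations vanish. Kalisch and B\"uhlmann \cite{KB} proved that it is consistent for $n$ Gaussian observations with $p\gg n$. Harris and Drton \cite{HD} extended this to nonparanormal data with their Rank PC algorithm. Both results assume \emph{strong faithfulness} \cite{ZS}: all relevant non-zero partial correlations must exceed a level $c$ of order at least $\sqrt{(\log p)/n}$. Uhler, Raskutti, B\"uhlmann and Yu \cite{URBY} showed that this assumption is very restrictive, and Harris and Drton point to it as a reason for the slow convergence in their simulations. This leaves open whether high-dimensional structure learning works for \emph{typical} parameters. We answer that question here.

To say what is typical, we parametrize the model. Given weights $b\in\mathbb{R}^E$ and independent standard normal variables $\epsilon_v$, define recursively
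\begin{equation}\label{eq:sem}
Z_v=\frac{1}{s_v}\Big(\sum_{u\in\pa(v)}b_{uv}Z_u+\epsilon_v\Big),
\end{equation}
where $s_v\ge1$ is chosen to give $Z_v$ variance one. This is the internally standardized model of \cite{OSLSK}. Every positive definite correlation matrix that is Markov with respect to $G$ arises from exactly one $b$. Indeed, $b_v=(b_{uv})_{u\in\pa(v)}$ is the vector of coefficients in the regression of $Z_v$ on its parents, divided by the residual standard deviation. From now on, fix an integer $d\ge2$ and constants $L,K\ge1$.

\begin{definition}\label{def:diffuse}
A distribution $\pi$ on $[-L,L]^E$ is \emph{diffuse} if there is a topological ordering of $G$ with the following property. For each $v$, the conditional law of $b_v$ given the weights of all earlier nodes has density at most $K$ relative to the uniform distribution on $[-L,L]^{\pa(v)}$. The class $\cM_p$ consists of all pairs $(G,\pi)$ in which $G$ has $p$ nodes and in-degree at most $d$, and $\pi$ is diffuse.
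\end{definition}

The weights are drawn once from $\pi$. The data are then $n\ge2$ independent copies of $(f_v(Z_v))_{v\in V}$, where the $f_v$ are unknown and may depend on $b$. Neither $\pi$ nor the ordering is known.

The definition covers the uniform distribution, independent bounded weights with bounded densities, and small random perturbations of arbitrary bounded weights, as in smoothed analysis \cite{ST}. It also covers the usual equations $Y_v=\sum_u\lambda_{uv}Y_u+\epsilon_v$ with independent bounded coefficients of bounded density, as long as the variances stay bounded. The reason is that $b_{uv}=\lambda_{uv}\operatorname{sd}(Y_u)$, and $\operatorname{sd}(Y_u)\ge1$ depends only on earlier weights.

Strong faithfulness is atypical in this setting. Since $|\rho_{uv|\pa(v)\setminus u}|\le|b_{uv}|$, it holds at level $c$ on at most a fraction $\exp(-c|E|/L)$ of the cube $[-L,L]^E$. At level $c=n^{-1/2}$, this fraction tends to zero once $|E|\gg\sqrt n$. Nevertheless, we prove the following.
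\begin{enumerate}
\item[(a)] Over $\cM_p$, the skeleton can be estimated with $o(p)$ expected errors if and only if $n/\log p\to\infty$. Out-degrees and depth are unrestricted.
\item[(b)] For bounded degree, the minimax number of errors in the pattern is $p\sqrt{(\log p)/n}$, up to logarithmic factors. The weights that cause a fixed fraction of errors have probability exponentially small in $p$.
\item[(c)] Over $\cM_p$, the sample size needed to recover $C(G)$ exactly is $p^2$, up to logarithmic factors.
\item[(d)] In the simulation design of \cite{KB,HD}, the original Rank PC algorithm estimates $C(G)$ with $o(p)$ errors whenever $n/\log p\to\infty$.
\end{enumerate}

Section~\ref{sec:rank} collects the facts about rank correlations that we need. Section~\ref{sec:alg} describes the algorithm and states (a)--(c) precisely, the main result being Theorem~\ref{thm:main}. It is proved in Section~\ref{sec:proof}, and the lower bounds are proved in Section~\ref{sec:lower}. Section~\ref{sec:design} treats (d), and Section~\ref{sec:conclusion} lists what remains open. The algorithm for exact recovery is in the appendix.

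\section{Rank correlations}\label{sec:rank}

Let $\hat\tau_{uv}$ be Kendall's sample correlation between coordinates $u$ and $v$. Following \cite{LHYLW}, put $\hat\Sigma_{uv}=\sin(\frac\pi2\hat\tau_{uv})$. The population version satisfies $\Sigma_{uv}=\sin(\frac\pi2\tau_{uv})$. Hoeffding's inequality for U-statistics \cite{Hoeffding} therefore gives
\[
\PP\big(|\hat\Sigma_{uv}-\Sigma_{uv}|>t\big)\le2\exp\big(-2\lfloor n/2\rfloor t^2/\pi^2\big)\le2\exp(-nt^2/15).
\]
Define
\begin{equation}\label{eq:delta}
\delta=\sqrt{\frac{30\log(np)}{n}},\qquad
\cE=\Big\{\max_{u,v}|\hat\Sigma_{uv}-\Sigma_{uv}|\le\delta\Big\}.
\end{equation}
By a union bound, $\PP(\cE)\ge1-n^{-2}$ for every $\Sigma$ and all $f_v$. Note that $\delta\to0$ if and only if $n/\log p\to\infty$.

Let $\hat\rho_{uv|S}$ be the partial correlation computed from $\hat\Sigma$, and let $I=\{u,v\}\cup S$. Given a threshold $\gamma$, we say that the test $(u,v,S)$ \emph{accepts} if $\hat\Sigma_{I,I}$ is positive definite and $|\hat\rho_{uv|S}|\le\gamma$. Otherwise it \emph{rejects}.

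\begin{lemma}[Accuracy of the tests \cite{HD}]\label{lem:tests}
Let $\lambda$ be the smallest eigenvalue of $\Sigma_{I,I}$, and suppose that $4|I|\delta/\lambda^2\le\gamma\le1/2$. On $\cE$, the matrix $\hat\Sigma_{I,I}$ is positive definite and $|\hat\rho_{uv|S}-\rho_{uv|S}|\le\gamma$. In particular,
\begin{equation}\label{eq:tests}
\text{the test accepts if }\sigma_{uv|S}=0,\quad\text{and rejects if }|\sigma_{uv|S}|>2\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Put $x=|I|\delta/\lambda^2\le1/8$. The two submatrices differ by at most $|I|\delta<\lambda$ in spectral norm, which gives positive definiteness. By \cite[Lemma~1]{HD}, the entries of their inverses differ by at most $x/(1-x)$. By \cite[Lemmas~2 and~3]{HD}, the partial correlations then differ by at most $2x/(1-2x)\le4x$.
\end{proof}

\section{Local Rank PC algorithm}\label{sec:alg}

The PC algorithm deletes an edge as soon as one of its many tests accepts. For typical weights this can be fatal, as the following example shows.

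Let $z$ be a parent of all nodes $u_i,v_i,w_i$, $1\le i\le k$, and add the edges $u_i\to v_i$. Independently, draw $(\rho_{zu_i},\rho_{zv_i},\rho_{u_iv_i})$ uniformly from a small box around $(\frac12,\frac12,\frac18)$ and $\rho_{zw_i}^2$ uniformly from $[\frac14,\frac34]$. This law is diffuse for suitable $L$ and $K$. All marginal correlations are bounded away from zero, while
\[
\sigma_{u_iv_i|w_j}=\rho_{u_iv_i}-\rho_{zu_i}\rho_{zv_i}\rho_{zw_j}^2
\]
changes sign near $\rho_{zw_j}^2=\frac12$. Suppose that $\gamma\to0$, $\delta/\gamma\to0$ and $p\gamma\to\infty$. For each $i$, with probability tending to one, some test $(u_i,v_i,\{w_j\})$ then accepts. The order-independent PC algorithm \cite{CM} has all these tests available at its first level of conditioning, so it loses about a quarter of the edges.

We therefore restrict the conditioning sets to an estimated Markov blanket, an idea due to Margaritis and Thrun \cite{MT}. The \emph{Local Rank PC} algorithm has three tuning parameters: the threshold $\gamma$, a size $m\ge2$ and a number of rounds $r\ge0$.

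\begin{enumerate}
\item[1.] For each $v$, say that $A\subseteq V\setminus\{v\}$ \emph{passes} if $|A|\le m$ and the test $(v,w,A)$ accepts for all $w\in V\setminus(A\cup\{v\})$. Let $\hat B(v)$ be a smallest passing set. If there is none, then $v$ \emph{abstains} and $\hat B(v)=\emptyset$.
\item[2.] Let $\hat N(v)$ consist of those $u\in\hat B(v)$ for which the test $(v,u,S)$ rejects for all $S\subseteq\hat B(v)\setminus\{u\}$. Join $u$ and $v$ if $u\in\hat N(v)$ or $v\in\hat N(u)$.
\item[3.] For $w\in\hat N(v)$, propose the arrow $v\to w$ if there is a node $u\in\hat B(v)\setminus\hat N(v)$ joined to $w$ such that the test $(v,u,S)$ rejects whenever $w\in S\subseteq\hat B(v)\setminus\{u\}$. Orient the edges for which exactly one direction is proposed. Call the result $\hat P_0$.
\item[4.] Apply $r$ rounds of Meek's rules to obtain $\hat P_r$.
\end{enumerate}

For fixed $m$, the algorithm performs $O(p^{m+2})$ tests. In the next theorem, probabilities and expectations refer to both the weights and the data, unless the weights are explicitly fixed.

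\begin{theorem}[Error bound for Local Rank PC]\label{thm:main}
There is a constant $M=M(d,L,K,m)$ for which the following holds. Let $(G,\pi)\in\cM_p$, let $M\delta\le\gamma\le1/M$, and put $\psi=\gamma\log^m(1/\gamma)$.
\begin{enumerate}
\item[(i)] For each node $v$ with $|B(v)|\le m$, we have $\hat B(v)=B(v)$ and $\hat N(v)=N(v)$ with probability at least $1-M\psi$. Each other node abstains with probability at least $1-M\psi$. Moreover,
\[
\EE\,\SK(\hat P_0,G)\le p\Big(M\psi+\frac{d^2(d+1)}{m}\Big).
\]
\item[(ii)] If $G$ has degree at most $d$ and $m=d^2$, then for every $r\ge0$,
\[
\EE\,\SHD\big(\hat P_r,P_r(G)\big)\le M(d+1)^{2r}\,p\,\psi .
\]
\item[(iii)] In the setting of (ii), for each $\eta>0$ there is a set of weights of $\pi$-probability at most $(M\psi/\eta)^{\eta p/M}$ with the following property. For every fixed $b$ outside this set, $\SHD(\hat P_0,P_0(G))\le\eta p$ with probability at least $1-n^{-2}$.
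\end{enumerate}
\end{theorem}

By (ii) and Theorem~\ref{thm:meek}, few of the reported arrows are wrong, whatever the graph. Whether almost all arrows of $C(G)$ are also found depends on the \emph{depth} $h(v)$, the number of edges on a longest directed path ending in $v$.

\begin{corollary}[Consistency of Local Rank PC]\label{cor:main}
Suppose that $n/\log p\to\infty$.
\begin{enumerate}
\item[(i)] For suitable $m$ and $\gamma$, we have $\EE\,\SK(\hat P_0,G)=o(p)$ uniformly over $\cM_p$.
\item[(ii)] Take $m=d^2$, $\gamma=M\delta$, $k=\lceil2\log(1/\delta)/\log\log(1/\delta)\rceil$ and $r=dk$. Uniformly over the members of $\cM_p$ with degree at most $d$,
\begin{align*}
\EE\,\SHD\big(\hat P_0,P_0(G)\big)&=O\big(p\,\delta\log^{d^2}(1/\delta)\big),\\
\EE\,\SHD\big(\hat P_r,C(G)\big)&\le p\,\delta^{1-o(1)}+d\,|\{v:h(v)>k\}| .
\end{align*}
If $G$ is obtained by orienting an arbitrary graph of degree at most $d$ along a uniformly random ordering, the last term has expectation $o(p\delta)$.
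\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $\gamma=\sqrt\delta$ and let $m\to\infty$ slowly enough that $M\psi\to0$.

For (ii), apply Theorem~\ref{thm:main}(ii) and note that $(d+1)^{2r}=\delta^{-o(1)}$. By Lemma~\ref{lem:rounds}(b) below, $P_r(G)$ and $C(G)$ differ only on edges into nodes of depth greater than $k$. At most $d^k$ paths with $k$ edges end in a given node $v$. Under a random ordering, each is directed towards $v$ with probability $1/(k+1)!$. Hence $\PP(h(v)>k)\le d^k/(k+1)!=\delta^{2-o(1)}$.
\end{proof}

A larger sample removes the remaining errors, even when out-degrees are unbounded.

\begin{theorem}[Exact recovery]\label{thm:exact}
There is a constant $M=M(d,L,K)$ and an algorithm using $O(p^{d+3})$ tests with the following property. If $(G,\pi)\in\cM_p$ and $M\delta\le\gamma\le1/M$, the algorithm returns $C(G)$ with probability at least $1-Mp\,\gamma\log^d(1/\gamma)$. With $\gamma=M\delta$, this probability tends to one if $n/(p^2\log^{2d+1}p)\to\infty$.
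\end{theorem}

No method does much better, even if the marginal distributions are known.

\begin{theorem}[Lower bounds]\label{thm:lower}
There are positive constants $c$ and $K_0$, depending only on $L$, such that the following holds for all $p\ge45$ and every estimator $\hat C$ based on $n$ copies of $Z$.
\begin{enumerate}
\item[(i)] There is a DAG $G$ of degree one such that, for uniform $\pi$,
\[
\EE\,\SK(\hat C,G)\ge c\,p\min\big\{1,\sqrt{(\log p)/n}\,\big\}.
\]
If $n\le cp^2\log p$, there is also such a DAG with $\PP(\SK(\hat C,G)>0)\ge1/4$.
\item[(ii)] If $K\ge K_0$ and $n\le cp^2$, there is $(G,\pi)\in\cM_p$ with degree four and all $|b_{uv}|\in[\frac13,1]$ such that $\EE\,\SHD(\hat C,C(G))\ge cp$.
\end{enumerate}
\end{theorem}

Part (i) shows that the condition $n/\log p\to\infty$ is necessary. It matches the bound for the pattern in Corollary~\ref{cor:main} up to a power of $\log(1/\delta)$. Part (ii) shows that the depth term in the corollary cannot be dropped. It also shows that exact recovery needs order $p^2$ observations even when no edge weight is small.

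The theorems of \cite{KB,HD} give exact recovery for $p\gg n$, but only on the strongly faithful set. By Theorem~\ref{thm:lower}, no algorithm extends that conclusion to typical weights. Theorem~\ref{thm:main}(iii) shows what happens when a fraction $\eta$ of errors is tolerated: the set of weights on which the algorithm \emph{fails} now has probability $e^{-\omega(p)}$. Some exceptional set is unavoidable \cite{RSSW}.

Several weaker forms of faithfulness have been studied \cite{RSZ,SZ,RU}. The high-dimensional recovery results we know of still impose a uniform lower bound on some measure of signal. Examples are the permutation beta-min condition of \cite{vdGB}, the path faithfulness of \cite{SS}, and the condition behind the optimal rates for polyforests in \cite{GWA}. The recent work \cite{JCES} controls false positives under weak faithfulness assumptions, whereas we also bound the number of missed edges. On the geometric side, the upper bound in \cite{URBY} on the volume of nearly unfaithful parameters has a constant and an exponent that depend on the graph and are not explicit. The asymptotics in \cite{LUSB} are for a fixed graph. Lemma~\ref{lem:smallball} below is uniform over all graphs of bounded in-degree and has the optimal exponent.

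Our algorithms are assembled from known ideas: local tests within blankets \cite{MT}, exhaustive neighborhood search as in \cite{MVL}, and recursive elimination \cite{MAGK}. The guarantees are what is new.

\section{Proof of the error bound}\label{sec:proof}

The proof has three parts. We first show that any one of the dependences the algorithm needs is unlikely to be weak. We then show that success at a node requires only a bounded number of such dependences, although Step~1 examines order $p^m$ sets. Finally, we bound how far an error can spread.

Throughout, $<$ is the ordering from Definition~\ref{def:diffuse}, and $\kappa=1+d^2L^2$. Constants implicit in $O(\cdot)$ depend only on $d,L,K,m$. A combination of at most $d$ of the variables $Z_u$ with coefficients in $[-L,L]$ has variance at most $\kappa-1$. In particular, $s_v^2\le\kappa$.

\begin{lemma}[Conditioning of submatrices]\label{lem:cond}
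For all $b\in[-L,L]^E$ and $I\subseteq V$, we have $\kappa^{-|I|}\le\det\Sigma_{I,I}\le1$ and $\lambda_{\min}(\Sigma_{I,I})\ge\kappa^{-|I|}/e$.
\end{lemma}

\begin{proof}
The determinant is the product over $v\in I$ of the conditional variance of $Z_v$ given the earlier variables in $I$. Each factor lies in $[s_v^{-2},1]$. If $k=|I|\ge2$, the $k-1$ largest eigenvalues have sum at most $k$. Their product is thus at most $(k/(k-1))^{k-1}\le e$.
\end{proof}

We choose $M$ large enough that, by Lemmas~\ref{lem:tests} and~\ref{lem:cond}, property \eqref{eq:tests} holds on $\cE$ for all tests with $|S|\le m$.

\begin{lemma}[Negative moments]\label{lem:moments}
Let $\beta$ have density at most $K$ relative to the uniform distribution on $[-L,L]^k$, where $k\le d$. Let $0<\theta<1$ and $\alpha>0$.
\begin{enumerate}
\item[(a)] If $g=g_1\beta_1+g_0$, where $g_0,g_1$ are functions of the other coordinates and $|g_1|\ge\alpha$, then $\EE|g|^{-\theta}\le K\alpha^{-\theta}/(1-\theta)$.
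\item[(b)] If $g=g_3\beta_1\beta_2+g_2\beta_2+g_1\beta_1+g_0$, where the $g_i$ are functions of $\beta_3,\dots,\beta_k$ and $|g_3|\ge\alpha$, then $\EE|g|^{-\theta}\le K\alpha^{-\theta}/(1-\theta)^2$.
\item[(c)] For every quadratic form $Q$, we have $\EE|1+Q(\beta)|^{-\theta}\le2dK/(1-\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat the uniform distribution, with $K=1$. The average of $|g_1x+g_0|^{-\theta}$ over $x\in[-L,L]$ is largest when $g_0=0$, and it then equals $(L|g_1|)^{-\theta}/(1-\theta)$. This gives (a). Applying it first to $\beta_1$ and then to $\beta_2$ gives (b).

For (c), we may assume $k\ge1$. The variable $U=\|\beta\|_\infty/L$ has density $kx^{k-1}\le d$ on $[0,1]$ and is independent of $\Theta=\beta/U$. Condition on $\Theta$. If $Q(\Theta)\ge0$, then $1+Q(\beta)\ge1$. If $Q(\Theta)=-a^2$ with $a>0$, then
\[
|1+Q(\beta)|=|1-a^2U^2|\ge|1-aU|\ge|U-x_0|,\qquad x_0=\min\{1,1/a\}.
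\]
The claim follows from $\int_0^1|x-x_0|^{-\theta}dx\le2/(1-\theta)$.
\end{proof}

Call a triple $(u,v,S)$ \emph{linked} if $u$ and $v$ are adjacent or have a common child in $S$. The quantity $\sigma_{uv|S}$ may depend on all the weights in the graph. The next proof uses the randomness only at the nodes of the triple, one node at a time.

\begin{lemma}[Dimension-free faithfulness]\label{lem:smallball}
Let $(u_i,v_i,S_i)$, $1\le i\le j$, be linked triples on pairwise disjoint sets of nodes, with $|S_i|\le\ell$. For $0<t<1/e$,
\[
\PP\big(|\sigma_{u_iv_i|S_i}|\le t\text{ for all }i\big)\le\Big[e\,t\,\big(2dK\kappa^2\log(1/t)\big)^{\ell+1}\Big]^j .
\]
\end{lemma}

\begin{proof}
Consider one linked triple $(u,v,S)$ with $u<v$. Let $z=v$ if $u$ and $v$ are adjacent. Otherwise let $z\in S$ be a common child. Write $S_w=\{x\in S:x\le w\}$ and $S_w^-=\{x\in S:x<w\}$. Then
\begin{equation}\label{eq:telescope}
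|\sigma_{uv|S}|=R_z\prod_{w\in S,\,w>z}R_w,\qquad
R_z=|\sigma_{uv|S_z}|,\quad R_w=\frac{|\sigma_{uv|S_w}|}{|\sigma_{uv|S_w^-}|}.
\end{equation}
The bounds below show successively that each factor is almost surely positive, so the ratios are well defined. The factor $R_w$ depends only on the weights $b_x$ with $x\le w$.

Fix a node $w\ge z$ of the triple. Let $\EE_w$ denote expectation given the weights of all nodes before $w$. These weights determine the conditional covariance matrix $\Gamma$ of $(Z_x)_{x<w}$ given $Z_{S_w^-}$. Let $\beta$ be the vector $b_w$, padded with zeros. If $w\in S$, then conditioning on $Z_w$ is the same as conditioning on $\beta^TZ+\epsilon_w$. Hence
\begin{equation}\label{eq:update}
\sigma_{uv|S_w}=\frac{\Gamma_{uv}+Q(\beta)}{1+\beta^T\Gamma\beta},\qquad
Q(\beta)=\Gamma_{uv}\,\beta^T\Gamma\beta-(\Gamma\beta)_u(\Gamma\beta)_v .
\end{equation}
The denominator is at most $\kappa$. There are three kinds of factors.

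First, let $w>z$. Then $R_w\ge|1+Q(\beta)/\Gamma_{uv}|/\kappa$. However small $\Gamma_{uv}$ may be, Lemma~\ref{lem:moments}(c) gives
\[
\EE_wR_w^{-\theta}\le2dK\kappa/(1-\theta).
\]

Second, let $w=z=v$. Then $R_z=|(\Gamma\beta)_u|/s_v$. The coefficient of $\beta_u$ in $(\Gamma\beta)_u$ is $\Gamma_{uu}$. This is a ratio of two principal minors of $\Sigma$, so it is at least $\kappa^{-\ell-1}$ by Lemma~\ref{lem:cond}. By Lemma~\ref{lem:moments}(a),
\[
\EE_zR_z^{-\theta}\le K\kappa^{\ell+2}/(1-\theta).
\]

Third, let $w=z$ be a common child. In $Q(\beta)$ the terms in $\beta_u^2$ and $\beta_v^2$ cancel, and the coefficient of $\beta_u\beta_v$ is $-(\Gamma_{uu}\Gamma_{vv}-\Gamma_{uv}^2)$. Its absolute value is again a ratio of principal minors. It is at least $\kappa^{-\ell-1}$ because $|S_z^-|\le\ell-1$. By \eqref{eq:update} and Lemma~\ref{lem:moments}(b),
\[
\EE_zR_z^{-\theta}\le K\kappa^{\ell+2}/(1-\theta)^2 .
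\]

There are at most $\ell$ factors of the first kind if $z=v$, and at most $\ell-1$ otherwise. In both cases the bounds multiply to at most $(2dK\kappa^2/(1-\theta))^{\ell+1}$.

Now multiply \eqref{eq:telescope} over the $j$ triples. Since they are disjoint, each node contributes at most one factor. Integrating from the last node backwards gives
\[
\EE\prod_{i=1}^j|\sigma_{u_iv_i|S_i}|^{-\theta}\le\Big(\frac{2dK\kappa^2}{1-\theta}\Big)^{(\ell+1)j}.
\]
Apply Markov's inequality with $\theta=1-1/\log(1/t)$, for which $t^\theta=et$.
\end{proof}

We state the next two lemmas for subsets of $V$, as the appendix needs them in this form. Call $W\subseteq V$ \emph{closed} if $\Sigma_{W,W}$ is Markov with respect to $G[W]$ for all weights. The set $V$ is closed. For closed $W$, let $B_W(v)$ be the blanket of $v$ in $G[W]$, and let $\Omega^W=(\Sigma_{W,W})^{-1}$.

For $w\in W$, let $\xi_w=a_w^TZ_W$ be the residual of $Z_w$ after regression on its parents in $W$, scaled to variance one. The vector $a_w=(a_w(x))_{x\in W}$ is supported on the \emph{family} $\{w\}\cup(\pa(w)\cap W)$. By the Markov property, $\xi_w$ is independent of the earlier variables in $W$. The $\xi_w$ are therefore orthonormal, and
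\begin{equation}\label{eq:omega}
\Omega^W=\sum_{w\in W}a_wa_w^T .
\end{equation}
The residual variance lies in $[1/\kappa,1]$, so $1\le a_w(w)\le\sqrt\kappa$. Since $\xi_w$ has variance one, Lemma~\ref{lem:cond} gives $\|a_w\|_1=O(1)$.

\begin{lemma}[Entries of the precision matrix]\label{lem:precision}
If $W$ is closed, $v\in W$, $u\in B_W(v)$ and $0<t<1/e$, then $\PP(|\Omega^W_{uv}|\le t)\le eK\kappa\,t\log^2(1/t)$.
\end{lemma}

\begin{proof}
Let $w$ be the last node whose family contains both $u$ and $v$, and condition on the weights of the earlier nodes. This fixes every term of $\Omega^W_{uv}$ in \eqref{eq:omega} except $a_w(u)a_w(v)$.

Regress $\epsilon_w+\sum_{x\in\pa(w)\setminus W}b_{xw}Z_x$ on the parents of $w$ in $W$. Let $g_x$ be the coefficients and $\omega^2\in[1,\kappa]$ the residual variance. These do not involve the weights $b_{xw}$ with $x\in W$, and
\[
a_w(x)=-(b_{xw}+g_x)/\omega\qquad\text{for }x\in\pa(w)\cap W.
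\]
If $w\notin\{u,v\}$, then Lemma~\ref{lem:moments}(b) applies to $\Omega^W_{uv}$ with $\alpha=1/\kappa$. If $w=v$, say, then no other family contains both nodes. In that case $|\Omega^W_{uv}|\ge|b_{uv}+g_u|/\sqrt\kappa$, and Lemma~\ref{lem:moments}(a) applies. Either way, $\EE|\Omega^W_{uv}|^{-\theta}\le K\kappa/(1-\theta)^2$. We conclude as in the previous proof.
\end{proof}

If $v$ has more than $m$ children in $W$, let $D_W(v)$ consist of the last $m+1$ of them. Otherwise let $D_W(v)=B_W(v)$. In both cases $|D_W(v)|\le(m+1)d$. The next lemma shows that these few nodes rule out all false blankets at once, even when $v$ or its neighbors have very many children.

\begin{lemma}[Screening]\label{lem:screen}
There is a constant $M_1=M_1(d,L,m)\ge2$ with the following property. Let $W$ be closed and $v\in W$. Suppose that $\cE$ holds and that $|\Omega^W_{uv}|>M_1\gamma$ for all $u\in D_W(v)$. Then Step~1, run on $W$ in place of $V$, returns $B_W(v)$ if $|B_W(v)|\le m$, and abstains otherwise.
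\end{lemma}

\begin{proof}
If $|B_W(v)|\le m$, then $B_W(v)$ passes, by \eqref{eq:tests} and the Markov property. It thus suffices to show that every passing set $A$ contains $B_W(v)$.

Let $x^TZ_W$ be the residual of $Z_v$ after regression on $Z_A$, divided by its variance $\sigma_{vv|A}\ge\kappa^{-m-1}$. The vector $x$ is supported on $A\cup\{v\}$. The covariance of $x^TZ_W$ with $Z_w$ equals $1$ for $w=v$ and $0$ for $w\in A$. For all other $w\in W$ it equals $\sigma_{vw|A}/\sigma_{vv|A}$. Since $A$ passes, \eqref{eq:tests} gives
\begin{equation}\label{eq:almost}
\|\Sigma_{W,W}\,x-e_v\|_\infty=O(\gamma),
\end{equation}
where $e_v$ is the $v$th unit vector.

Let $F$ consist of $v$ and its children in $W$, so that $a_w(v)=0$ for $w\notin F$. Put $F'=D_W(v)$ if $v$ has more than $m$ children in $W$, and $F'=F$ otherwise. Let $W^*$ consist of the nodes of $W$ that come after all nodes of $F\setminus F'$. Then $D_W(v)\subseteq W^*$. The vector
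\[
y=x-\sum_{w\in F'}a_w(v)\,a_w
\]
has at most $(m+1)(d+2)$ non-zero entries. For $w\in W^*$, equation \eqref{eq:omega}, orthonormality and \eqref{eq:almost} give
\[
y_w=x_w-\Omega^W_{wv},\qquad
\Cov(y^TZ_W,\xi_w)=a_w^T(\Sigma_{W,W}\,x-e_v)=O(\gamma).
\]

The covariance of $Z_{w'}$ and $\xi_w$ is zero for $w'<w$. It equals $1/a_w(w)\ge\kappa^{-1/2}$ for $w'=w$, and it is at most one in absolute value for $w'>w$. Therefore
\[
|y_w|\le O(\gamma)+\sqrt\kappa\sum_{w'>w}|y_{w'}|\qquad\text{for }w\in W^*.
\]
Apply this to the non-zero entries of $y$ in $W^*$, starting from the last. Their number is bounded, so $|y_w|\le M_1\gamma$ for all $w\in W^*$ and a suitable $M_1$.

It follows that $x_u\ne0$ for all $u\in D_W(v)$, that is, $D_W(v)\subseteq A$. As $|A|\le m$, the node $v$ has at most $m$ children in $W$, and $B_W(v)=D_W(v)\subseteq A$.
\end{proof}

The last two lemmas are graph-theoretic. The first is the fact behind the algorithm of \cite{MT}.

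\begin{lemma}[Separation within a blanket]\label{lem:sep}
If $u$ and $v$ are not adjacent, there is a set $S\subseteq B(v)\setminus\{u\}$ with $\sigma_{vu|S}=0$. It can be chosen to contain every common neighbor of $u$ and $v$ that is not a common child.
\end{lemma}

\begin{proof}
The set $W$ of ancestors of $u$ or $v$ is closed. Take $S=B_W(v)$. By acyclicity, $W$ contains no common child of $u$ and $v$. Hence $u\notin S$, and $\sigma_{vu|S}=0$. A common neighbor that is not a common child is a parent of $u$ or of $v$. It thus lies in $W$, and so in $S$.
\end{proof}

Let $\hat P_0$ be any partially directed graph on $V$, and let $\hat P_r$ be the result of $r$ rounds. Call a node \emph{clean at time $r$} if every pair containing it has the same status in $\hat P_r$ and $P_r(G)$. Distances are measured in the skeleton of $G$.

\begin{lemma}[Locality of the rounds]\label{lem:rounds}
Let $G$ be any DAG.
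\begin{enumerate}
\item[(a)] If all nodes within distance $2r$ of $v$ are clean at time $0$, then $v$ is clean at time $r$.
\item[(b)] If all ancestors of $v$ have at most $q$ parents and $r\ge q\,h(v)$, then the edges of $G$ into $v$ have the same status in $P_r(G)$ and $C(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rules for an edge $x-y$ inspect only the edges at $x$ and $y$ and the adjacencies among their neighbors. Hence $x$ is clean after a round if all nodes within distance two of $x$ were clean before it. This proves (a).

All arrows of $P_r(G)$ are arrows of $G$. A rule that orients an edge into $v$ therefore uses only edges of $G$ that point into $v$ or into a parent of $v$. By induction on $h(v)$, the edges into the parents do not change after round $q(h(v)-1)$. From then on, if one round leaves the edges into $v$ unchanged, so do all later rounds. There are at most $q$ such edges, so (b) follows from Theorem~\ref{thm:meek}.
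\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t=M_1\gamma$ and $\Omega=\Sigma^{-1}$, and take $M$ large enough that $t<1/e$. Call a node $v$ with $|B(v)|\le m$ \emph{weak} if $|\sigma_{vu|S}|\le t$ for some linked triple with $\{u\}\cup S\subseteq B(v)$. Call a node $v$ with $|B(v)|>m$ weak if $|\Omega_{uv}|\le t$ for some $u\in D_V(v)$. Weakness depends only on $b$. By Lemma~\ref{lem:smallball} with $\ell=m-1$ and Lemma~\ref{lem:precision}, each node is weak with probability $O(\psi)$.

Call a node \emph{bad} if it is weak or if $\cE$ fails, and let $k$ be the number of bad nodes. Since $n^{-2}\le\psi$, each node is bad with probability $O(\psi)$. Thus $\EE k=O(p\psi)$.

(i) Suppose that $v$ is not bad. If $|B(v)|>m$, then $v$ abstains by Lemma~\ref{lem:screen}. Otherwise write $B=B(v)$. For each $u\in B$ the triple $(v,u,B\setminus u)$ is linked, and so
\[
|\Omega_{uv}|=\frac{|\sigma_{vu|B\setminus u}|}{\sigma_{uu|B\setminus u}\,\sigma_{vv|B}}>t.
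\]
Lemma~\ref{lem:screen} gives $\hat B(v)=B$. For $u\in N(v)$, all tests in Step~2 concern linked triples, and they reject because $t\ge2\gamma$. For $u\in B\setminus N(v)$, the test from Lemma~\ref{lem:sep} accepts. Hence $\hat N(v)=N(v)$.

Every false edge is therefore put in by a bad node, and there are at most $mk$ of them. An edge $u\to v$ can be missed only if $v$ is bad or $|B(v)|>m$. Each family contains at most $d(d+1)$ ordered pairs of nodes, so $\sum_v|B(v)|\le d(d+1)p$. It follows that
\[
\SK(\hat P_0,G)\le(m+d)k+d^2(d+1)p/m .
\]
Taking expectations proves (i).

(ii) Now $|B(v)|\le d^2=m$ for all $v$. Let $V_0$ consist of the bad nodes $v$ and the members of their sets $\hat N(v)$. Then $|V_0|\le(m+1)k$, and every node outside $V_0$ has its true neighbors in $\hat P_0$.

Let $v,w\notin V_0$ be adjacent. If $v\to w\leftarrow u$ is an unshielded collider, then $u\in B(v)\setminus N(v)$ and all triples $(v,u,S)$ with $w\in S$ are linked. So Step~3 proposes $v\to w$. If there is no such collider, then for each candidate $u$ in Step~3, Lemma~\ref{lem:sep} provides an accepting test with $w\in S$. So the arrow is not proposed.

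Consequently, all nodes at distance more than one from $V_0$ are clean at time $0$. By Lemma~\ref{lem:rounds}(a), at most $(d+1)^{2r+1}|V_0|$ nodes fail to be clean at time $r$. A pair with the wrong status is either a false edge or an edge of $G$ at such a node. Hence
\begin{equation}\label{eq:count}
\SHD\big(\hat P_r,P_r(G)\big)\le mk+d(d+1)^{2r+1}(m+1)k ,
\end{equation}
which proves (ii).

(iii) By \eqref{eq:count}, there is a constant $M_2$ such that $\SHD(\hat P_0,P_0(G))\le\eta p$ on $\cE$ unless more than $\eta p/M_2$ nodes are weak. The exceptional set consists of the weights for which this many nodes are weak.

Each set $B(v)\cup\{v\}$ meets at most $(m+1)^2$ sets of this form. For exceptional weights we can thus find $j=\lceil\eta p/(M_2(m+1)^2)\rceil$ disjoint linked triples with $|\sigma|\le t$. They belong to a fixed list of at most $m2^mp$ triples. By Lemma~\ref{lem:smallball}, the exceptional set has probability at most
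\[
\binom{m2^mp}{j}\,O(\psi)^j\le O(p\psi/j)^j\le O(\psi/\eta)^j .
\]
This gives the stated bound if $M\psi<\eta$. Otherwise that bound is trivial.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $k=\lfloor p/3\rfloor\ge15$. Designate $k$ nodes as children and $2k$ others as sources. Assign one parent to each child by a uniformly random injection into the sources. Independently, give each child $v$ a uniform weight $b_v\in[-L,L]$. It suffices to bound the errors on average over this random graph.

Fix a child $v$, and condition on all weights and on the parents of the other children. The parent of $v$ is then uniform on $k+1$ sources. For each choice, the Kullback--Leibler divergence of the data from the law in which $v$ is isolated equals $\frac n2\log(1+b_v^2)\le nb_v^2/2$. By Fano's inequality, the parent is identified with probability at most
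\[
\frac{nb_v^2/2+\log2}{\log(k+1)}.
\]
This is at most $1/2$ if $b_v^2\le\log(k+1)/(2n)$. That event has probability
\[
\eta=\min\big\{1,\;L^{-1}\sqrt{\log(k+1)/(2n)}\big\}.
\]
Errors at different children involve different pairs of nodes, so $\EE\,\SK\ge k\eta/2$.

If $n\le cp^2\log p$ with $c$ small, then $k\eta\ge1$. With probability at least $1/2$, some child then has such a small weight. Applying the Fano bound to the first such child gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Let $k=\lfloor(p-1)/2\rfloor$, and take nodes $x_1,\dots,x_{k+1}$ and $y_1,\dots,y_k$. A remaining node is left isolated. We build a Gaussian vector with unit variances in which, given $x_i$, the pair $(y_i,x_{i+1})$ is independent of all variables with index less than $i$. Its law is specified by the vectors
\[
\vartheta_i=(\rho_{x_iy_i},\ \rho_{x_ix_{i+1}},\ \rho_{y_ix_{i+1}}),\qquad1\le i\le k.
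\]

In model $0$, the $\vartheta_i$ are independent and uniform on $(0,\frac12,\frac12)+[-\zeta,\zeta]^3$, for a small constant $\zeta$. The graph $G_0$ has the edges $x_i\to x_{i+1}$ and $x_i\to y_i\leftarrow x_{i+1}$. For $1\le j\le\ell:=\lfloor k/2\rfloor$, model $j$ is the same except that $\rho_{x_jy_j}=0$. Its graph $G_j$ has $x_j\to x_{j+1}\leftarrow y_j$ in place of the $j$th triangle.

At the center of the box, the weights in a triangle are $1/\sqrt3$, $-1/\sqrt6$ and $2/\sqrt6$. The two weights in the collider equal $1/\sqrt2$. For small $\zeta$, all weights therefore have absolute value in $[\frac13,1]$. Given the earlier weights, each $b_v$ is the image of a uniform vector on a box under a smooth injection whose Jacobian is bounded away from zero. So all models are diffuse with a constant $K_0$.

The graph $G_0$ has no unshielded collider, so $C(G_0)$ is undirected. In $C(G_j)$, rule (R1) directs $x_i\to x_{i+1}$ for every $i>j$.

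Let $Q_j$ be the law of the data in model $j$, averaged over the weights. For $0<\eta\le\zeta$, let $Q_j'$ be this law in model $0$ conditioned on $|\rho_{x_jy_j}|\le\eta$. The number $\nu$ of indices $j\le\ell$ with $|\rho_{x_jy_j}|\le\eta$ is binomial with parameters $\ell$ and $\eta/\zeta$. The average of the $\ell$ conditioned laws of the weights has density $\nu/\EE\nu$ relative to the unconditioned law. Hence, in total variation distance,
\[
d_{TV}\Big(Q_0,\frac1\ell\sum_{j=1}^\ell Q_j'\Big)\le\frac{\sqrt{\operatorname{Var}\nu}}{2\,\EE\nu}\le\frac12\sqrt{\frac{\zeta}{\ell\eta}} .
\]

Setting $\rho_{x_jy_j}$ to zero changes only the conditional law of $(y_j,x_{j+1})$ given $x_j$. The Kullback--Leibler divergence per observation is $O(\eta^2)$. By Pinsker's inequality, $d_{TV}(Q_j',Q_j)=O(\eta\sqrt n)$. Take $\eta$ to be a small multiple of $n^{-1/2}$. If $n\le cp^2$ with $c$ small, then $Q_0$ and $\frac1\ell\sum_jQ_j$ are within distance $1/2$.

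For each $i$ with $\ell<i\le k$, the probabilities of a wrong status for $\{x_i,x_{i+1}\}$ under these two laws thus sum to at least $1/2$. There are at least $k/2$ such indices. Hence one of the models has $\EE\,\SHD\ge k/8$.
\end{proof}

\section{The simulation design}\label{sec:design}

In the experiments of \cite{KB,HD}, each edge $u\to v$ with $1\le u<v\le p$ is present independently with probability $\mu/(p-1)$, for a fixed expected degree $\mu$. The latent vector solves $Y_v=\sum_{u\in\pa(v)}\lambda_{uv}Y_u+\epsilon_v$ with standard normal errors and independent coefficients uniform on $(0.1,1)$. Neither in-degrees nor variances are bounded, so this model is not in $\cM_p$. However, a typical node is correlated with only a bounded number of others, and this makes screening unnecessary.

We recall the original Rank PC algorithm. It starts from the complete graph and runs through levels $\ell=0,1,\dots$. At level $\ell$ it tests each remaining edge $u-v$ against the sets $S$ of $\ell$ other current neighbors of $u$, and likewise of $v$. When a test accepts, the edge is deleted and $S$ is recorded. An unshielded triple $u-w-v$ is then made a collider if $w$ is not in the set recorded for $u$ and $v$. Conflicts on an edge may be resolved in any way. We apply Meek's rules in rounds until nothing changes, and call the result $\hat C$.

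\begin{theorem}[Rank PC on random graphs]\label{thm:design}
Consider the above design with arbitrary strictly increasing marginal transformations. If $\gamma\to0$ and $\delta/\gamma\to0$, then $\SHD(\hat C,C(G))/p\to0$ in probability. Such thresholds exist whenever $n/\log p\to\infty$.
\end{theorem}

\begin{proof}
Let $J_k(v)$ be the set of nodes reachable from $v$ by a walk made of at most $k$ directed paths, each traversed forwards or backwards. Erasing loops preserves this form. There are at most $2^k\prod_i\binom{p-1}{l_i}$ possible self-avoiding walks of this kind with segment lengths $l_1,\dots,l_k\ge0$. Each is present with probability $(\mu/(p-1))^{\sum l_i}$. Hence
\begin{equation}\label{eq:J}
\EE|J_k(v)|\le(2e^{\mu})^k .
\end{equation}
Let $T(v)\subseteq J_2(v)$ be the set of nodes that share an ancestor with $v$.

Call a test \emph{right} if it accepts exactly when the corresponding d-separation holds. We claim that for fixed $k$, with probability tending to one uniformly in $v$, all tests within $J_k(v)$ are right. The set $W$ of ancestors of nodes in $J_k(v)$ lies in $J_{k+1}(v)$, so its size is bounded in probability by \eqref{eq:J}. The matrix $\Sigma_{W,W}$ depends only on the coefficients in $G[W]$. There are finitely many DAGs of each size, and for each of them this matrix is almost surely positive definite and faithful \cite{SGS}. Its smallest eigenvalue and its smallest non-zero conditional covariance are therefore bounded away from zero in probability. The claim follows from Lemma~\ref{lem:tests}.

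Work on $\cE$. Level $0$ then deletes every pair $x,u$ with $u\notin T(x)$ and records the valid separating set $\emptyset$. Suppose all tests within $J_4(x)$ are right, and let $u\in T(x)$. The tests for the pair $x,u$ lie within $T(x)\cup T(u)\subseteq J_4(x)$. So do the tests for the edges into $x$ and $u$, because $T(y)\subseteq T(u)$ for a parent $y$ of $u$, and likewise for $x$. These edges are never deleted. If $x$ and $u$ are not adjacent, one of their two parent sets separates them and remains available to the algorithm. Hence $x$ ends up with its true neighbors, and all sets recorded for $x$ are valid. If the same holds for the neighbors of $x$, then $x$ is clean at time $0$.

Fix $q$ and put $r=q^2$. Suppose that $|J_5(v)|\le q$ and that all tests within $J_{2r+8}(v)$ are right. Then the nodes of $J_{2r+3}(v)$ are clean at time $0$. By both parts of Lemma~\ref{lem:rounds}, after $r$ rounds every pair that meets $J_3(v)$ has the same status as in $C(G)$.

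Let $H$ be the set of nodes joined to $v$ by undirected paths in $C(G)$. All edges of $C(G)$ within $H$ are undirected \cite{AMP}. A shortest path within $H$ thus contains no collider, and so $H\subseteq T(v)$. The set $H$ and its neighbors therefore lie in $J_3(v)$. Rounds never change a directed edge, and no rule applies in $C(G)$. By induction, later rounds change no edge at a node of $H$. Hence $\hat C$ and $C(G)$ agree on all pairs containing $v$.

Let $\mathcal{A}_v$ be the event that they disagree on some such pair. Since $q$ is arbitrary, \eqref{eq:J} and the claim give $\PP(\mathcal{A}_v)\to0$ uniformly in $v$. On $\cE$,
\[
\SHD(\hat C,C(G))\le\sum_v|T(v)|\,\mathbf{1}_{\mathcal{A}_v}.
\]
It remains to see that the variables $|T(v)|$ are uniformly integrable. By the path count above, the expected number of nodes of $T(v)$ at distance more than $R$ from $v$ is at most $\sum_{l>R}(2\mu)^l/l!$. For fixed $R$, the number of nodes within distance $R$ has bounded second moment, by comparison with a branching process with binomial offspring of mean $\mu$. The displayed sum thus has expectation $o(p)$.
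\end{proof}

\section{Conclusion}\label{sec:conclusion}

Strong faithfulness asks that no relevant partial correlation be small by accident. In a large graph with typical weights such accidents are bound to occur, and they put exact recovery out of reach until $n$ is about $p^2$. But they are rare at any given node, and their effect on the skeleton can be confined. For bounded degree, the same is true of the colliders. Almost all of the graph can then be learned as soon as $n$ is large compared with $\log p$. Unknown marginal distributions cost at most logarithmic factors in the rates.

Three limitations remain. First, the in-degree is fixed, and our constants grow at least exponentially with it, whereas \cite{KB,HD} allow the degree to grow polynomially in $n$ under strong faithfulness. Second, for unbounded out-degree we have determined when the skeleton can be estimated consistently, but not the optimal rate. Third, we have assumed that there are no hidden variables. With hidden variables, adjacencies can be induced by long paths, to which Lemma~\ref{lem:smallball} does not apply.

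\appendix
\section{Exact recovery}

We use a variant of the recursive elimination scheme of \cite{MAGK}. Take $m=d$, fix an arbitrary list of the nodes, and start with $W=V$. Call $v\in W$ \emph{terminal} if Step~1, run on $W$, returns a set $A$, and every test $(x,y,S)$ with
\[
v\in\{x,y\}\cup S\subseteq A\cup\{v\}
\]
rejects. The algorithm picks the first terminal node in the list, declares $A$ to be its parent set, and deletes it from $W$. It reports failure if there is no terminal node. When $W$ is empty, it returns the CPDAG of the DAG it has built.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Call $v$ \emph{free} in $G[W]$ if all nodes of $B_W(v)$ are adjacent to $v$ and every unshielded triple of $G[W]$ with middle node $v$ is a collider. Every sink is free. Directing all edges at a free node $v$ towards $v$ preserves the pattern of $G[W]$ and makes $v$ a sink. Hence $W\setminus\{v\}$ is closed if $W$ is.

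A free node has $|B_W(v)|\le d$. This is clear for a sink. Otherwise let $w$ be the last child of $v$ in $W$. Every other neighbor of $v$ in $W$ precedes $w$ and must be adjacent to it. So $v$ and these neighbors are all parents of $w$.

Put $W_0=V$ and $W_{i+1}=W_i\setminus\{v_i\}$, where $v_i$ is the first node in the list that is free in $G[W_i]$. These sets are closed and depend only on $G$. Let $G'$ be the DAG in which $v_i$ has parent set $B_{W_i}(v_i)$. It has the skeleton of $G$. Given an unshielded triple, consider the first of its nodes to be deleted. If this is the middle node, the triple is a collider in both $G$ and $G'$. Otherwise it is a collider in neither. So $C(G')=C(G)$.

Put $t=M_1\gamma$. Consider the following two conditions, for all $i$ and all $v\in W_i$.
\begin{enumerate}
\item[(1)] $|\Omega^{W_i}_{uv}|>t$ for all $u\in B_{W_i}(v)$.
\item[(2)] If $|B_{W_i}(v)|\le d$, then $|\sigma_{xy|S}|>t$ for all linked triples within $B_{W_i}(v)\cup\{v\}$.
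\end{enumerate}
They involve only $O(p)$ distinct random variables. In (1), there are at most $d(d+1)p$ entries for $i=0$. By the Schur complement formula, deleting $v_i$ changes only the entries with both indices in $B_{W_i}(v_i)$, of which there are at most $d^2$. In (2), the sets $B_{W_i}(v)$ decrease with $i$, so for each $v$ they take at most $d+1$ values of size at most $d$. By Lemma~\ref{lem:precision} and Lemma~\ref{lem:smallball} with $\ell=d-1$, conditions (1) and (2) and the event $\cE$ hold together with probability $1-O(p\gamma\log^d(1/\gamma))$.

On this event, we show that for $W=W_i$ the terminal nodes are exactly the free ones. The algorithm then builds $G'$. By Lemma~\ref{lem:screen}, Step~1 returns $B_W(v)$ if $|B_W(v)|\le d$ and abstains otherwise. If $v$ is free, all tests in the definition of a terminal node concern linked triples, and they reject by (2).

Now suppose that $|B_W(v)|\le d$ and $v$ is not free. If some $u\in B_W(v)$ is not adjacent to $v$, then Lemma~\ref{lem:sep}, applied to $G[W]$, gives an accepting test. Otherwise there is an unshielded triple $x-v-y$ in $G[W]$ that is not a collider, with $x<y$, say. Then $y$ is a child of $v$. The set $S=\pa(y)\cap W$ contains $v$, lies in $B_W(v)\cup\{v\}$, and satisfies $\sigma_{xy|S}=0$. So the test $(x,y,S)$ accepts. In both cases $v$ is not terminal.
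\end{proof}

\end{document}
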